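\documentclass[10pt]{article}
\usepackage[margin=1.5in]{geometry}
\usepackage{amsthm,amsmath,amssymb,enumitem,titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\section}[hang]{\normalfont\large\bfseries\centering}{\S\,\thesection}{1em}{}
\titleformat{\subsection}[hang]{\normalfont\bfseries}{\S\,\thesubsection}{1em}{}

\newtheoremstyle{result}{1em}{1em}{\itshape}{}{\bfseries}{.}{0.5em}{(\thmnumber{#2}) \thmname{#1}}
\theoremstyle{result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}{Corollary}[theorem]

\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\seq}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\title{\textbf{\large Perturbing a Collection:\\ A Short Proof that $n$-Absorbing Ideals are Strongly $n$-Absorbing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
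\maketitle

\begin{abstract}
Anderson and Badawi conjectured, and Secord proved, that the $n$-absorbing ideals of a commutative ring are exactly its strongly $n$-absorbing ideals. We give a short proof of this theorem for arbitrary commutative rings. It combines two elementary lemmas with the Hilbert Basis Theorem, the Chinese Remainder Theorem and Krull's Intersection Theorem. No earlier result on absorbing ideals is assumed. In particular, the radical formula of Choi--Walker and Donadze, on which Secord's proof depends, is recovered as a corollary.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\alpha$ be a proper ideal of a commutative ring $A$ with identity. Following Secord \cite{Secord}, we call a list of ideals $C=[C_1,\dots,C_n]$ a \textit{collection} of $\alpha$, of \textit{size} $n$, if its product lies in $\alpha$ but no longer does so when any one entry is omitted. A collection is \textit{principal} if all of its entries are principal ideals. For example, $[\gen2,\gen2,\gen3]$ is a principal collection of the ideal $\gen{12}$ of $\mathbb Z$.

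For $n\geq1$, the ideal $\alpha$ is \textit{$n$-absorbing} \cite{Badawi,AB} if, whenever it contains a product of $n+1$ elements, it contains the product of some $n$ of them. It is \textit{strongly $n$-absorbing} if the same holds with ideals in place of elements. The first condition rules out principal collections of size $n+1$, and the second rules out all collections of that size. The least $n$ for which these conditions hold are written $\omega(\alpha)$ and $\omega^*(\alpha)$ respectively, with the value $\infty$ when there is no such $n$.

Two of the three conjectures of Anderson and Badawi \cite{AB} concern us here. We label them as in \cite{Secord}.
\begin{enumerate}[label={},leftmargin=10pt]
\item \textbf{(C1).} The equality $\omega(\alpha)=\omega^*(\alpha)$ always holds.
\item \textbf{(C3).} Every $n$-absorbing ideal $\alpha$ contains $(\sqrt\alpha)^n$.
\end{enumerate}
Choi and Walker \cite{CW} and, independently, Donadze \cite{DonadzeRad} proved (C3). Conjecture (C1) was first established in special cases, including $n=2$ \cite[Theorem 2.13]{Badawi}, Pr\"ufer domains \cite[Corollary 6.9]{AB}, algebras over infinite fields \cite{DonadzeInf}, and rings in which no ideal is a finite union of smaller ideals \cite{MSY,DA}; see also \cite{Laradji}.

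The general case is due to Secord \cite[Theorem (3.5)]{Secord}, whose proof is the only one we know of. It starts from (C3) and from the finiteness of $\omega^*$ in Noetherian rings. It then develops a theory of maximal and semimaximal collections, their associated primes and their localizations, and concludes with McCoy's lemma on unions of ideals, the structure of Artin rings, and Davis' Prime Avoidance Lemma. The purpose of this paper is to prove (C1) without any of these tools.

\tableofcontents

\subsection{Summary}

We would like to make a collection principal by choosing one element from each entry. The product of the chosen elements lies in $\alpha$ automatically. What must be arranged is that, for each $j$, the product omitting the $j^{th}$ element does not.

Section \ref{sec:zero} contains the two lemmas. Lemma (\ref{lem:split}) modifies the collection so that its entries are of two kinds: maximal ideals, and entries whose condition can be met by an arbitrarily small change in the chosen elements. Here ``small'' means lying in a prescribed product of maximal ideals. Lemma (\ref{lem:repeat}) meets the conditions belonging to all copies of a single ideal at once. In Section \ref{sec:main} we combine the choices for the different maximal ideals by the Chinese Remainder Theorem, and then meet the remaining conditions one at a time. Krull's theorem ensures that a small enough change preserves the conditions already met. This perturbation is the main new step.

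Several ideas are borrowed. The passage to a finitely generated subring comes from \cite{Secord}, as does the idea of separating the maximal ideals from the other entries of an extremal collection; our Lemma (\ref{lem:split}) is an elementary relative of Lemmas (2.4) and (2.11) there. The proof of Lemma (\ref{lem:repeat}) is a recursive form of the lexicographic argument of Choi and Walker \cite{CW}.

\subsection{Preliminaries on Collections}\label{subsec:prelim}

For a list of ideals $C$ and a tuple of elements $f$, we write
\[\wh C_j=\prod_{i\ne j}C_i\qquad\text{and}\qquad \wh f_j=\prod_{i\ne j}f_i.\]
All products are finite and may have repeated factors. An empty product is $A$ or $1$, as appropriate.

If $[C_1,\dots,C_n]$ is a collection of $\alpha$ and $n\ge2$, then so is $[C_1C_2,C_3,\dots,C_n]$, because omitting an entry of the new list leaves a product containing some $\wh C_j$. Hence a collection can be shortened to any smaller positive size, and a principal collection stays principal when this is done.

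\section{Collections of the Zero Ideal}\label{sec:zero}

We will eventually replace $A$ by $A/\alpha$, so both lemmas are stated for the zero ideal. They hold in every commutative ring.

\subsection{Splitting an Entry into Maximal Ideals}

Some collections cannot be made principal by choosing elements from their entries. In $\mathbb F_2[u,v,x,y,z]$, the list $[\gen{u,v},\gen x,\gen y,\gen z]$ is a collection of
\[\alpha=\gen{uyz,\ vxz,\ (u+v)xy}+\gen{u,v,x,y,z}^4.\]
Every $f\in\gen{u,v}$ has linear part $0$, $u$, $v$ or $u+v$, so one of $fyz$, $fxz$, $fxy$ lies in $\alpha$. We therefore begin by passing to a better collection.

\begin{lemma}\label{lem:split}
If the zero ideal has a collection of size $n$, then it has a collection $C$ of size at least $n$ with the following property: whenever $C_j$ is not a maximal ideal, no product of maximal ideals annihilates $\wh C_j$.
\end{lemma}
\begin{proof}
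Among the collections of size at least $n$, choose $C$ with the fewest entries that are not maximal ideals. Suppose that $C_j$ is such an entry and that $\q\wh C_j=0$, where $\q=\m_1\cdots\m_r$ is a product of maximal ideals with $r$ as small as possible. Since $\wh C_j\neq0$, we have $r\geq1$.

Replace the entry $C_j$ by the $r$ entries $\m_1,\dots,\m_r$. The new list has product zero, but it is not a collection, by the choice of $C$. So its product remains zero when some entry is omitted. By minimality of $r$, that entry is not one of the $r$ new ones. Thus for some $k\ne j$ we have
\[\q\delta=0,\qquad\text{where }\delta=\prod_{i\ne j,k}C_i.\]
If $C_k\seq\m_\ell$ for some $\ell$, then $\prod_{i\ne\ell}\m_i$ annihilates $C_k\delta=\wh C_j$, contrary to the minimality of $r$. Hence $C_k+\q=A$. But both $C_k$ and $\q$ annihilate $C_j\delta=\wh C_k$, so $\wh C_k=0$, a contradiction.
\end{proof}

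\subsection{Repeated Entries}

Next we show how to choose elements from several copies of the same ideal. The element $b$ will stand for the contribution of the other entries.

\begin{lemma}\label{lem:repeat}
Let $\gamma$ be an ideal, let $b\in A$, and let $r\geq1$. If $b\gamma^{r-1}\ne0$, then there exist $f_1,\dots,f_r\in\gamma$ such that $b\wh f_j\ne0$ for every $j$.
\end{lemma}
\begin{proof}
We induct on $r$, the case $r=1$ being trivial. For $r\geq2$, pick $a\in\gamma$ with $ba\gamma^{r-2}\ne0$. Write $r=k+s$ with $k,s\geq1$ and with $k$ as large as possible subject to $ba^k\gamma^{s-1}\ne0$. By induction, there exist $g_1,\dots,g_s\in\gamma$ such that
\[ba^k\,\wh g_j\ne0\qquad(1\le j\le s).\]
Replacing $g_1$ by $g_1+a$ changes none of these $s$ products. Indeed, the first does not involve $g_1$, and if $s\geq2$ the others change by elements of $ba^{k+1}\gamma^{s-2}$, which is zero by maximality of $k$. The same replacement changes $ba^{k-1}g_1\cdots g_s$ by $ba^k\wh g_1\ne0$. Making it if necessary, we may therefore assume that also
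\[ba^{k-1}g_1\cdots g_s\ne0.\]
The elements $g_1,\dots,g_s$, together with $k$ copies of $a$, are as required.
\end{proof}

\section{From $n$-Absorbing to Strongly $n$-Absorbing}\label{sec:main}

We need one classical fact before the main proof. Krull's Intersection Theorem \cite[Theorem 8.9]{Matsumura} says that, for an ideal $\gamma$ of a Noetherian ring, $\bigcap_t\gamma^t$ is annihilated by an element of $1+\gamma$. We use it in the following standard form.

\begin{lemma}\label{lem:krull}
Given finitely many nonzero elements of a Noetherian ring, there is a product of maximal ideals containing none of them.
\end{lemma}
\begin{proof}
For each given element $a$, choose a maximal ideal $\m$ containing its annihilator. No element of $1+\m$ annihilates $a$, so $a\notin\m^t$ for some $t$. Take the product of these ideals $\m^t$.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{thm:main}
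Let $\alpha$ be a proper ideal of a commutative ring $A$, and let $n\geq1$. If $\alpha$ has a collection of size $n$, then it has a principal collection of size $n$. Consequently, every $n$-absorbing ideal is strongly $n$-absorbing, and
\[\omega(\alpha)=\omega^*(\alpha).\]
\end{theorem}
\begin{proof}
\textit{Step 1: reduction.} Passing to $A/\alpha$, we may assume $\alpha=0$. Let $D$ be a collection of size $n$. For each $j$, choose elements $d_{ij}\in D_i$ $(i\ne j)$ with $\prod_{i\ne j}d_{ij}\ne0$. The subring $B$ generated by all the $d_{ij}$ is Noetherian by the Hilbert Basis Theorem, and $[D_i\cap B]_i$ is a collection of its zero ideal. A product of elements of $B$ vanishes in $B$ exactly when it vanishes in $A$, so it suffices to find a principal collection in $B$. Thus we may assume that $A$ is Noetherian.

Let $C=[C_1,\dots,C_N]$, with $N\geq n$, be given by Lemma (\ref{lem:split}), and let $X$ be the $A$-module $C_1\times\dots\times C_N$. It is enough to find $f\in X$ with $\wh f_j\ne0$ for all $j$. Then $[\gen{f_i}]_i$ is a principal collection, which can be shortened to size $n$ as in \S\,\ref{subsec:prelim}.

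\medskip
\textit{Step 2: the maximal ideals.} Let $\m$ be a maximal ideal occurring in $C$, say exactly $r$ times. The product of $\m^{r-1}$ with the entries different from $\m$ is nonzero. We can therefore choose an element from each of those entries so that their product $b$ satisfies $b\m^{r-1}\ne0$. Lemma (\ref{lem:repeat}) supplies elements for the $r$ copies of $\m$, and we obtain $f^{(\m)}\in X$ such that $\wh f^{(\m)}_j\ne0$ whenever $C_j=\m$.

By the Chinese Remainder Theorem, there is an $f\in X$ with $f\equiv f^{(\m)}\pmod{\m X}$ for every maximal ideal $\m$ occurring in $C$. (If there are none, take any $f$.) This means that $f_i-f_i^{(\m)}\in\m C_i$ for all $i$. So if $C_j=\m$, then
\[\wh f_j-\wh f^{(\m)}_j\in\m\wh C_j=C_1\cdots C_N=0.\]
Hence $\wh f_j\ne0$ whenever $C_j$ is a maximal ideal.

\medskip
\textit{Step 3: the other entries.} Suppose that $\wh f_k=0$ for some $k$, so that $C_k$ is not a maximal ideal. By Lemma (\ref{lem:krull}), there is a product of maximal ideals $\q$ containing none of the nonzero $\wh f_j$. By the choice of $C$,
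\[\prod_{i\ne k}\bigl(\gen{f_i}+\q C_i\bigr)\supseteq\q^{N-1}\wh C_k\ne0.\]
The ideal $\gen{f_i}+\q C_i$ is generated by the coset $f_i+\q C_i$, so there are elements $g_i\in f_i+\q C_i$ $(i\ne k)$ with nonzero product. Setting $g_k=f_k$ gives $g\in X$ with $\wh g_k\ne0$. For every $j$ we have $\wh g_j\equiv\wh f_j\pmod\q$, so $\wh g_j\ne0$ whenever $\wh f_j\ne0$. Replacing $f$ by $g$ therefore strictly enlarges the set $\{j\mid\wh f_j\ne0\}$. After at most $N$ such replacements, $\wh f_j\neq0$ for all $j$.

\medskip
This proves the first assertion. Applied to collections of size $n+1$, it shows that an $n$-absorbing ideal is strongly $n$-absorbing. The converse is immediate from the definitions, so $\omega(\alpha)=\omega^*(\alpha)$.
\end{proof}

Since (C3) was not used above, we can now deduce it. The implication from (C1) to (C3) is due to Anderson and Badawi \cite[Theorem 6.1]{AB}.

\begin{cor}\textup{\cite{CW,DonadzeRad}.}
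Every $n$-absorbing ideal $\alpha$ contains $(\sqrt\alpha)^n$.
\end{cor}
\begin{proof}
Let $a_1,\dots,a_n\in\sqrt\alpha$ generate the ideal $\gamma$, and let $r$ be least such that $\gamma^r\seq\alpha$. Then $r$ copies of $\gamma$ form a collection of $\alpha$, so $r\le n$ by Theorem (\ref{thm:main}) and \S\,\ref{subsec:prelim}. Hence $a_1\cdots a_n\in\gamma^n\seq\alpha$.
\end{proof}

\end{document}
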